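\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sL}{\mathcal L}
\newcommand{\sT}{\mathcal T}
\newcommand{\sE}{\mathcal E}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of Uniqueness in Law for Parabolic SPDEs and Infinite-dimensional SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bass and Perkins proved that the martingale problem for
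$$\sL f(x)=\sum_{i,j}a_{ij}(x)D_{ij}f(x)-\sum_i\lam_ix_iD_if(x),\qquad x\in\ell^2,$$
is well posed for a class of uniformly elliptic, H\"older continuous Toeplitz matrices $a$. They applied this to a heat equation driven by space-time white noise. We prove both results by steering an Euler scheme towards an arbitrary solution with a trace class feedback. The only estimate needed for uniqueness comes from the It\^o isometry. The Toeplitz hypothesis is not used, and for the heat equation no spatial smoothness of the noise coefficient is required.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorem of Bass and Perkins \cite{BP} on uniqueness in law for the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+A(u_t)(x)\,\dot W_{x,t},\qquad x\in[0,1].
\end{equation}
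Here $\dot W$ is white noise in space and time, $u_t=u(\cdot,t)$, and $A:C[0,1]\to C[0,1]$ takes values between two positive constants. The Fourier coefficients of $u$ form a diffusion in $\ell^2$, with a generator of the form
\begin{equation}\label{gen}
\sL f(x)=\sum_{i,j=1}^\infty a_{ij}(x)D_{ij}f(x)-\sum_{i=1}^\infty\lam_ix_iD_if(x).
\end{equation}
The central result of \cite{BP} is that the martingale problem for $\sL$ is well posed. Its main hypothesis is that $a_{ij}$ is H\"older continuous of order $\al>1/2$ in the $k$th variable, with a constant of order $k^{-\beta}$.

The earlier results of Zambotti \cite{Z} and of Athreya, Bass, Gordina and Perkins \cite{ABGP} rest on Schauder estimates and do not apply to \eqref{spde}. Bass and Perkins perturb a mixture of Ornstein--Uhlenbeck kernels. They need dimension-free bounds on the mass, the moments and the second derivatives of this mixture. These come from several inductions on the dimension, Jaffard's theorem on inverse matrices, and a cancellation which requires $a$ to be Toeplitz.

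We use none of this. Our argument is a generalized coupling: a drift is added to an approximating equation to keep it near a given solution, and is then removed by Girsanov's theorem. The method comes from ergodic theory; see Hairer, Mattingly and Scheutzow \cite{HMS} and Butkovsky, Kulik and Scheutzow \cite{BKS}. Kulik and Scheutzow \cite{KS} turned it into a proof of weak uniqueness for delay equations with finite-dimensional noise and H\"older exponent above $1/2$. Hamaguchi and Taguchi \cite{HT} applied it to a controlled Euler scheme, as we shall.

The closest work on SPDEs is that of Han. In \cite{H1} he carried the method of \cite{KS} to Hilbert space. For $\lam_k$ of order $k^2$ his theorem needs a H\"older exponent above $3/4$, so it reaches only part of the range in \cite{BP}. For pointwise coefficients $A(u)(x)=g(u(x))$ on the circle, he later obtained exponents above $2/3$ by a reflection coupling measured in a negative Sobolev norm \cite{H2}, and then all positive exponents by a generalized coupling and a Gaussian expansion \cite{H3}. These two theorems concern a different class of coefficients from that of \cite{BP}. Mean square accounting of the kind used below appears in \cite[Section 1.3]{H3}, which explains why it gives the threshold $1/2$ in finite dimensions and $3/4$ for the heat equation.

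What we add is the choice of drift. In \cite{KS,H1,H3} it is a scalar multiple of the difference of the two processes. We first apply to this difference a trace class operator $Q$, which is read off from the weights $k^{-\beta}$. (Feedback through finitely many modes is familiar in the ergodic theory of SPDEs \cite{BKS}.) The drift then costs no more than it would in finite dimensions, and uniqueness follows from the single inequality \eqref{key}. We need no maximal inequality for stochastic convolutions, no Lipschitz approximation of the coefficients, and no Markov property to prove it.

The proof also gives more than \cite{BP}. The Toeplitz condition and the upper bound on $\lam_k$ disappear, and $\beta>\frac92-\al$ is relaxed to $\beta>1+\frac\al2$. Bass and Perkins ask whether their off-diagonal decay condition can be dispensed with. For the SPDE it can. We have nothing to add on the case $\al\le1/2$.

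Section \ref{S:main} states the results and Section \ref{S:over} explains the idea. Section \ref{S:lin} contains three elementary inequalities. The coupling estimate is in Section \ref{S:est}. It is applied to the martingale problem in Section \ref{S:uniq} and to \eqref{spde} in Section \ref{S:spde}. Existence follows from the usual compactness argument, which is written out in Appendix \ref{S:exist}. No result of \cite{BP} or of the other papers just discussed is used. The letter $c$ denotes constants that may change from line to line.

\section{Main results}\label{S:main}

Let $e_1,e_2,\dots$ be the unit vectors of $\ell^2$. We write $\ip{\cdot,\cdot}$ for the inner product, and $\norm\cdot$ both for the norm and for the operator norm. Throughout, for some $\kappa_\lam>0$,
\begin{equation}\label{lam}
\lam_k\ge\kappa_\lam(k-1)^2,\qquad k\ge1.
\end{equation}
Let $\sT^2$ consist of the functions $f(x)=g(x_1,\dots,x_m)$ with $m\ge1$ and $g\in C^2_b(\R^m)$. Give $C(\R_+,\ell^2)$ the right continuous filtration of the coordinate process $X$. A law on this space solves the martingale problem for $\sL$ started at $v$ if $X_0=v$ a.s.\ and
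$$M^f_t=f(X_t)-f(v)-\int_0^t\sL f(X_s)\,ds$$
is a martingale for every $f\in\sT^2$.

We take $a(x)$ to be a self-adjoint operator on $\ell^2$ with entries continuous in $x$ (see Remark \ref{R:cont}). We assume that there are positive constants such that, for all $x\in\ell^2$, $h\in\R$ and $i,j,k\ge1$,
\begin{gather}
\Lambda_0I\le a(x)\le\Lambda_1I,\label{ell}\\
|a_{ij}(x)|\le\frac{\kappa_\gamma}{1+|i-j|^\gamma},\label{decay}\\
|a_{ij}(x+he_k)-a_{ij}(x)|\le\kappa_\beta|h|^\al k^{-\beta}.\label{hold}
\end{gather}

\begin{theorem}\label{T:mp}
Assume \eqref{lam}--\eqref{hold} with
$$\al\in(\tfrac12,1],\qquad\beta>1+\frac\al2,\qquad\gamma>\frac{2\al}{2\al-1}.$$
For each $v\in\ell^2$, the martingale problem for $\sL$ started at $v$ has exactly one solution.
\end{theorem}

Since $\frac92-\al>1+\frac\al2$, this contains Theorem 2.1 of \cite{BP}. After a shift of index it also contains their variant, Theorem 9.1.

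\begin{remark}\label{R:cont}
Continuity of the $a_{ij}$ is implicit in \cite{BP}, where \eqref{hold} is used in the form
\begin{equation}\label{summed}
|a_{ij}(x)-a_{ij}(y)|\le\kappa_\beta\sum_k|x_k-y_k|^\al k^{-\beta},\qquad x,y\in\ell^2;
\end{equation}
see the proof of their Lemma 8.1. Given \eqref{hold}, this bound is equivalent to continuity. It clearly implies continuity, and conversely it follows on changing one coordinate at a time and passing to the limit.

The theorem has to be read this way. Let $\lam_k=k^2$ and $v=0$. Put $a(x)=2I$ if $m^{-1}\sum_{k\le m}k^2x_k^2\to2$, and $a(x)=I$ otherwise. Then $a$ is Toeplitz and satisfies \eqref{ell}--\eqref{hold}. By the strong law of large numbers, the Ornstein--Uhlenbeck processes with constant coefficients $I$ and $2I$ both solve the martingale problem.
\end{remark}

For the SPDE we identify $\ell^2$ with $L^2[0,1]$ by setting $e_1(x)=1$ and $e_k(x)=\sqrt2\cos((k-1)\pi x)$ for $k\ge2$. The boundary conditions are Neumann. Thus a solution of \eqref{spde} is a continuous adapted $C[0,1]$-valued process such that
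\begin{equation}\label{weak}
\ip{u_t,\vp}=\ip{u_0,\vp}+\frac12\int_0^t\ip{u_s,\vp''}\,ds+\int_0^t\!\!\int_0^1\vp(x)A(u_s)(x)\,dW_{x,s}
\end{equation}
for each $\vp\in C^2[0,1]$ with $\vp'(0)=\vp'(1)=0$.

\begin{theorem}\label{T:spde}
Let $\al\in(\frac12,1]$ and $\beta>1+\frac\al2$. Let $A:C[0,1]\to C[0,1]$ be continuous from the uniform norm to the $L^2$ norm. Suppose there are $\kappa_1,\kappa_2>0$ such that, for all $u\in C[0,1]$, $h\in\R$ and $k\ge1$,
\begin{equation}\label{Ahyp}
\norm{A(u+he_k)-A(u)}\le\kappa_1|h|^\al k^{-\beta},\qquad\kappa_2\le A(u)\le\kappa_2^{-1}.
\end{equation}
For each $u_0\in C[0,1]$, equation \eqref{spde} has a solution, and all solutions have the same law on $C(\R_+,C[0,1])$.
\end{theorem}

Theorem 2.3 of \cite{BP} has the same conclusion. It requires a larger $\beta$, and also that $\ip{A(u)^2,e_k}=O(k^{-\gamma})$ uniformly in $u$ for some $\gamma>2\al/(2\al-1)$.

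Both theorems will follow from one statement about the system
\begin{equation}\label{sde}
dX^k_t=-\lam_kX^k_t\,dt+\ip{\sigma(X_t)e_k,dW_t},\quad k\ge1,\qquad X_0=v.
\end{equation}
Here $W=(W^k)$ is a sequence of independent Brownian motions relative to some filtration, and $\int\ip{g_s,dW_s}=\sum_k\int g^k_s\,dW^k_s$ for predictable $g$. A solution is a continuous adapted $\ell^2$-valued process, on any probability space carrying such a $W$.

\begin{theorem}\label{T:sde}
Let $q_k>0$ with $\sum_kq_k=1$, and define $Q$ by $Qe_k=q_ke_k$. Let $\sigma(x)$, $x\in\ell^2$, be self-adjoint operators. Suppose that for some $\theta\in(\frac12,1]$ and $\Lambda,\kappa>0$, and for all $x,y\in\ell^2$ and $k\ge1$,
\begin{gather}
\Lambda^{-1}I\le\sigma(x)\le\Lambda I,\label{sell}\\
\norm{(\sigma(x)-\sigma(y))e_k}\le\kappa\norm{Q(x-y)}^\theta.\label{shold}
\end{gather}
For each $v\in\ell^2$, the system \eqref{sde} has a solution, and all solutions have the same law.
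\end{theorem}

These hypotheses make $\sigma$ and $\sigma^{-1}$ strongly continuous, which ensures the measurability of all integrands below.

\section{Overview of proof}\label{S:over}

Let $X$ solve \eqref{sde}. We shall show that the Euler schemes for \eqref{sde} converge to $X$ in finite-dimensional distributions. Their laws do not depend on $X$, so this gives uniqueness.

Run the scheme with the Brownian motions that drive $X$, and add the drift $\mu Q(X-Y)$, where $Y$ is the resulting process and $\mu$ is large. By Girsanov's theorem, $Y$ is close in law to the plain scheme if
$$H=\sup_{t\le T}\E\norm{\mu Q(X_t-Y_t)}^2$$
is small. In that case each coordinate of $Y$ is also close to that of $X$.

Let $D$ be the mean square difference between the noise coefficients of $X$ and $Y$. The $k$th coordinate of $X-Y$ is damped at rate at least $\mu q_k$, so its variance is at most $D/(2\mu q_k)$. It therefore contributes at most $\mu q_kD/2$ to $H$. Because the $q_k$ sum to one, $H\le\mu D/2$. With the identity in place of $Q$ we would get only $\mu^2D\sum_k(\mu+k^2)^{-1}\approx\mu^{3/2}D$.

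In the other direction, \eqref{shold} gives $D\le c(H/\mu^2)^\theta$, apart from a discretization error. Thus $H\le c\mu^{1-2\theta}H^\theta$, and $H$ is small when $\theta>1/2$.

In Theorem \ref{T:mp} we shall have $\theta=\al(1-1/\gamma)$, and the condition on $\gamma$ says exactly that $\theta>1/2$. In Theorem \ref{T:spde} we shall have $\theta=\al$.

\section{Some linear algebra}\label{S:lin}

The first lemma chooses $Q$. The other two are standard, and serve only to pass from $a$ to its square root.

\begin{lemma}\label{L:Q}
Let $\al\in(0,1]$ and $\beta>1+\frac\al2$. Let $q_k$ be proportional to $k^{-2\beta/(2+\al)}$, with $\sum_kq_k=1$. Then
$$\sum_k|z_k|^\al k^{-\beta}\le c\norm{Qz}^\al,\qquad z\in\ell^2.$$
\end{lemma}

\begin{proof}
The normalization is possible because $2\beta>2+\al$. Since $k^{-\beta}=cq_k^{1+\al/2}$, the sum equals $c\sum_kq_k^{1-\al/2}|q_kz_k|^\al$. Apply H\"older's inequality with exponents $2/(2-\al)$ and $2/\al$.
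\end{proof}

\begin{lemma}\label{L:schur}
Let $\gamma>1$ and $\eps,K>0$. If $B$ is a symmetric matrix with $|B_{ij}|\le\min\bigl(\eps,K/(1+|i-j|^\gamma)\bigr)$, then $\norm B\le c\,\eps^{1-1/\gamma}$, where $c=c(K,\gamma)$.
\end{lemma}

\begin{proof}
From $|z_iz_j|\le(z_i^2+z_j^2)/2$ we get Schur's bound $\norm B\le\sup_i\sum_j|B_{ij}|$. The row sums are at most a constant, which settles the case $\eps>1$. If $\eps\le1$, the terms with $|i-j|\le\eps^{-1/\gamma}$ contribute at most $3\eps^{1-1/\gamma}$. The others contribute at most $2K\sum_{m>\eps^{-1/\gamma}}m^{-\gamma}\le c\,\eps^{1-1/\gamma}$.
\end{proof}

\begin{lemma}\label{L:root}
If $U,V$ are bounded self-adjoint operators with $U,V\ge rI$ and $r>0$, then $\norm{U-V}\le\norm{U^2-V^2}/(2r)$.
\end{lemma}

\begin{proof}
The derivative of $e^{-tU}(U-V)e^{-tV}$ is $-e^{-tU}(U^2-V^2)e^{-tV}$, which has norm at most $e^{-2rt}\norm{U^2-V^2}$. Integrate over $(0,\infty)$.
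\end{proof}

\section{Main estimate}\label{S:est}

Let $\sigma$ and $Q$ be as in Theorem \ref{T:sde}. If $g$ is predictable, $\E\norm{g_s}^2\le D$ for $s\le t$, and $\rho\ge0$, then the It\^o isometry gives
\begin{equation}\label{iso}
\E\Big(\int_0^te^{-\rho(t-s)}\ip{g_s,dW_s}\Big)^2\le D\Big(t\wedge\frac1{2\rho}\Big).
\end{equation}

Fix $n\ge1$ and write $[t]=\lfloor nt\rfloor/n$. The Euler scheme with added drift $b$ is
\begin{equation}\label{euler}
dY^k_t=-\lam_kY^k_t\,dt+\ip{\sigma(Y_{[t]})e_k,dW_t}+b^k_t\,dt,\qquad Y_0=v.
\end{equation}
Given a solution $(X,W)$ of \eqref{sde} and a number $\mu>0$, we take
\begin{equation}\label{control}
b_t=\mu Q(X_t-Y_t).
\end{equation}
The process $Y$ is constructed one interval $[j/n,(j+1)/n]$ at a time. Once $Y_{j/n}\in\ell^2$ is known, \eqref{euler} is a family of uncoupled scalar linear equations, each with a unique continuous adapted solution. Subtracting \eqref{euler} from \eqref{sde} shows that $Z=X-Y$ satisfies
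\begin{equation}\label{Z}
Z^k_t=\int_0^te^{-(\lam_k+\mu q_k)(t-s)}\ip{(\sigma(X_s)-\sigma(Y_{[s]}))e_k,dW_s}.
\end{equation}
By \eqref{iso}, \eqref{sell} and \eqref{lam}, $\sum_k\E(Z^k_t)^2<\infty$. Hence $Y_t\in\ell^2$ a.s.\ for each $t$ in the interval, and the construction can continue.

\begin{proposition}\label{P:main}
Let $X$ solve \eqref{sde} and let $T>0$. There are numbers $\mu_n\to\infty$ such that the process $Y^n$ defined by \eqref{euler} and \eqref{control}, with $\mu=\mu_n$, satisfies
$$H_n:=\sup_{t\le T}\E\norm{\mu_nQ(X_t-Y^n_t)}^2\to0\qquad\text{as }n\to\infty.$$
\end{proposition}

\begin{proof}
Put
$$\delta_n=\sup_{k\ge1,\,s\le T}\E\norm{(\sigma(X_s)-\sigma(X_{[s]}))e_k}^2.$$
This is at most $\E[4\Lambda^2\wedge\kappa^2\sup_{s\le T}\norm{X_s-X_{[s]}}^{2\theta}]$, so $\delta_n\to0$ by path continuity and bounded convergence. Choose $\mu_n\to\infty$ with $\mu_n\delta_n\to0$.

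Fix $n$, drop it from $\mu_n$, $Y^n$ and $H_n$, and let
$$D=\sup_{k\ge1,\,s\le T}\E\norm{(\sigma(X_s)-\sigma(Y_{[s]}))e_k}^2\le4\Lambda^2.$$
By \eqref{Z} and \eqref{iso}, $\E(Z^k_t)^2\le D/(2\mu q_k)$ for $t\le T$. Therefore
$$H\le\sum_k(\mu q_k)^2\frac D{2\mu q_k}=\frac{\mu D}2<\infty.$$
Next add and subtract $\sigma(X_{[s]})$ in the definition of $D$. By \eqref{shold} and Jensen's inequality,
$$D\le2\delta_n+2\kappa^2\sup_{s\le T}\E\norm{QZ_{[s]}}^{2\theta}\le2\delta_n+2\kappa^2(H/\mu^2)^\theta.$$
The two bounds combine to give
\begin{equation}\label{key}
H_n\le\mu_n\delta_n+\kappa^2\mu_n^{1-2\theta}H_n^\theta.
\end{equation}
Now $H_n^\theta\le1+H_n$, and $\mu_n^{1-2\theta}\to0$ because $\theta>1/2$. So for large $n$ we have $H_n\le2\mu_n\delta_n+2\kappa^2\mu_n^{1-2\theta}$, which tends to $0$.
\end{proof}

\section{Uniqueness}\label{S:uniq}

We keep the hypotheses of Theorem \ref{T:sde}. By the \emph{plain scheme} $X^n$ we mean the solution of \eqref{euler} with $b=0$. It too is built interval by interval, and $X^n_t\in\ell^2$ a.s.\ by \eqref{iso} and \eqref{lam}. Given the past at time $j/n$, its coordinates on the next interval are jointly Gaussian, with means and covariances determined by $X^n_{j/n}$. Its finite-dimensional distributions are therefore the same on every probability space.

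Call $F$ a \emph{test functional on $[0,T]$} if
$$F(x)=f(x^{k_1}_{t_1},\dots,x^{k_m}_{t_m}),$$
where $t_1,\dots,t_m\le T$ and $f$ is Lipschitz with $|f|\le1$. By the previous paragraph, the number $\sE_n(F)=\E F(X^n)$ depends only on $F$, $n$, $v$, $\sigma$ and $(\lam_k)$.

We recall two classical facts. Let $\eta$ be predictable, with $\int_0^T\norm{\eta_s}^2ds$ bounded by a constant, and put
\begin{equation}\label{R}
R=\exp\Big(-\int_0^T\ip{\eta_s,dW_s}-\frac12\int_0^T\norm{\eta_s}^2\,ds\Big).
\end{equation}
Girsanov's theorem \cite[Chapter 10]{DZ} says that $\wt\P=R\cdot\P$ is a probability, under which the processes $\wt W^k_t=W^k_t+\int_0^t\eta^k_s\,ds$, $t\le T$, are independent Brownian motions for the same filtration. Pinsker's inequality \cite[Lemma 2.5]{T} says that
\begin{equation}\label{pinsker}
(\E|R-1|)^2\le-2\,\E\log R=\E\int_0^T\norm{\eta_s}^2\,ds.
\end{equation}
The next lemma is the usual way of removing the drift in a generalized coupling; compare \cite{KS} and \cite[Section 4.6]{B}.

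\begin{lemma}\label{L:gir}
Let $Y$ satisfy \eqref{euler}, where $b$ is predictable and $\E\int_0^T\norm{b_s}^2ds<\infty$. For every test functional $F$ on $[0,T]$,
$$|\E F(Y)-\sE_n(F)|\le\Lambda\Big(\E\int_0^T\norm{b_s}^2\,ds\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
For $L>0$ let $\tau=T\wedge\inf\{t:\int_0^t\norm{b_s}^2ds\ge L\}$. In \eqref{R} take
$$\eta_s=1_{(s\le\tau)}\,\sigma(Y_{[s]})^{-1}b_s,$$
so that $\norm{\eta_s}\le\Lambda\norm{b_s}1_{(s\le\tau)}$. Since $\sigma$ is self-adjoint, $\ip{\sigma(Y_{[s]})e_k,\eta_s}=b^k_s$ for $s\le\tau$. Up to time $\tau$, then, $Y$ obeys the recursion for the plain scheme $\wt Y$ driven by $\wt W$. Hence $Y=\wt Y$ on $[0,\tau]$. Computing $\sE_n(F)$ under $\wt\P$ gives $\sE_n(F)=\E[RF(\wt Y)]$, and so
$$|\E F(Y)-\sE_n(F)|\le2\,\P(\tau<T)+\E|R-1|.$$
Use \eqref{pinsker} and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{T:sde}]
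Let $X$ be any solution, let $F$ be a test functional on $[0,T]$, and take $Y^n$ from Proposition \ref{P:main}. For each $k$ and $t\le T$,
$$\E|X^k_t-Y^{n,k}_t|^2\le H_n/(\mu_nq_k)^2\to0,$$
so $\E F(Y^n)\to\E F(X)$. By Lemma \ref{L:gir}, $|\E F(Y^n)-\sE_n(F)|\le\Lambda(TH_n)^{1/2}\to0$. Therefore
$$\E F(X)=\lim_{n\to\infty}\sE_n(F).$$
The right side does not involve $X$. As $T$ and $F$ vary, these expectations determine the law of $X$, because the maps $x\mapsto x^k_t$ generate the Borel $\sigma$-field of $C(\R_+,\ell^2)$.
\end{proof}

The passage from the martingale problem to \eqref{sde} is the classical one.

\begin{lemma}\label{L:rep}
Let $a=\sigma^2/2$. If the law of a continuous $\ell^2$-valued process $X$ solves the martingale problem for $\sL$ started at $v$, then $X$ solves \eqref{sde} for some $W$ on the same probability space.
\end{lemma}

\begin{proof}
Work with the augmented filtration of $X$. Apply the martingale property to functions equal to $x_k$ and to $x_jx_k$ on $\{|x_j|,|x_k|\le m\}$, and stop on leaving this set. Letting $m\to\infty$, we find that $M^k_t=X^k_t-v_k+\lam_k\int_0^tX^k_s\,ds$ are continuous local martingales with
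$$d[M^j,M^k]_t=2a_{jk}(X_t)\,dt=\ip{\sigma(X_t)e_j,\sigma(X_t)e_k}\,dt.$$
For bounded predictable $\ell^2$-valued $g$, the series $J(g)=\sum_k\int g^k\,dM^k$ converges in $L^2$ by \eqref{sell}, and
$$d[J(g),J(g')]_t=\ip{\sigma(X_t)g_t,\sigma(X_t)g'_t}\,dt.$$
By L\'evy's characterization, $W^k=J(\sigma(X)^{-1}e_k)$ are independent Brownian motions. Linearity and $L^2$ continuity give $\int\ip{g,dW}=J(\sigma(X)^{-1}g)$. For $g=\sigma(X)e_k$ the right side is $M^k$, and this is \eqref{sde}.
\end{proof}

Proposition \ref{P:exist} below constructs a solution of the martingale problem. With Lemma \ref{L:rep} it gives the existence part of Theorem \ref{T:sde}.

\begin{proof}[Proof of Theorem \ref{T:mp}]
Let $\sigma(x)$ be the positive square root of $2a(x)$. Then \eqref{sell} follows from \eqref{ell}. Take $Q$ from Lemma \ref{L:Q}. By \eqref{summed} and \eqref{decay},
$$|a_{ij}(x)-a_{ij}(y)|\le\min\Big(c\norm{Q(x-y)}^\al,\frac{2\kappa_\gamma}{1+|i-j|^\gamma}\Big).$$
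Lemmas \ref{L:root} and \ref{L:schur} now give
$$\norm{\sigma(x)-\sigma(y)}\le c\norm{a(x)-a(y)}\le c\norm{Q(x-y)}^\theta,\qquad\theta=\al(1-1/\gamma).$$
Since $\gamma>2\al/(2\al-1)$, we have $\theta\in(\frac12,1)$, so \eqref{shold} holds. Existence is Proposition \ref{P:exist}. Uniqueness follows from Lemma \ref{L:rep} and Theorem \ref{T:sde}.
\end{proof}

\section{SPDEs}\label{S:spde}

\begin{proof}[Proof of Theorem \ref{T:spde}]
Let $\lam_k=\pi^2(k-1)^2/2$ and take $Q$ from Lemma \ref{L:Q}. If $u,w\in C[0,1]$ differ by a finite linear combination of the $e_k$, then \eqref{Ahyp} and that lemma give
\begin{equation}\label{AQ}
\norm{A(u)-A(w)}\le c\norm{Q(u-w)}^\al.
\end{equation}
Such combinations are uniformly dense in $C[0,1]$, so by the continuity of $A$, \eqref{AQ} holds for all $u,w\in C[0,1]$. In particular $A$ is uniformly continuous for the $L^2$ norm, and so extends to $L^2[0,1]$. The extension satisfies \eqref{AQ}, and $\kappa_2\le A(u)\le\kappa_2^{-1}$ almost everywhere.

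Let $\sigma(u)$ be multiplication by $A(u)$. It is self-adjoint and satisfies \eqref{sell}. Because $|e_k(x)|\le\sqrt2$,
$$\norm{(\sigma(u)-\sigma(w))e_k}\le\sqrt2\,\norm{A(u)-A(w)},$$
so \eqref{shold} holds with $\theta=\al$.

White noises correspond to sequences of independent Brownian motions through $W^k_t=\int_0^t\int_0^1e_k(x)\,dW_{x,s}$. Under this correspondence $\iint g_s(x)\,dW_{x,s}=\int\ip{g_s,dW_s}$. Thus \eqref{weak} with $\vp=e_k$ is the $k$th equation of \eqref{sde}, with $X=u$ and $v=u_0$. By Theorem \ref{T:sde}, the joint law of the variables $\ip{u_t,e_k}$ is the same for all solutions. These variables generate the Borel $\sigma$-field of $C(\R_+,C[0,1])$, since $u_t$ is the uniform limit of its Fej\'er means. This proves uniqueness.

For existence, take the process $u_t=S_tu_0+N(t,\cdot)$ of Proposition \ref{P:exist}. It solves \eqref{sde} by Lemma \ref{L:rep}. Here $N$ is jointly continuous, and so is $S_tu_0(x)$, because $S_t$ is now the Neumann heat semigroup and $u_0\in C[0,1]$. So $u$ is a continuous $C[0,1]$-valued process, and \eqref{weak} holds for finite combinations of the $e_k$. Now let $\vp\in C^2[0,1]$ with $\vp'(0)=\vp'(1)=0$. Integration by parts gives $\ip{\vp'',e_k}=-2\lam_k\ip{\vp,e_k}$. The partial sums $\vp_m$ of the cosine series of $\vp$ therefore satisfy $\vp_m\to\vp$ and $\vp_m''\to\vp''$ in $L^2$, and \eqref{weak} passes to the limit.
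\end{proof}

\appendix

\section{Proof of existence}\label{S:exist}

We again identify $\ell^2$ with $L^2[0,1]$ through the cosine basis, now for any $(\lam_k)$ satisfying \eqref{lam}. One standard tightness argument then serves for all three theorems. Let $S_tv=\sum_ke^{-\lam_kt}v_ke_k$.

\begin{proposition}\label{P:exist}
Let $\sigma$ be as in Theorem \ref{T:sde}, let $a=\sigma^2/2$, and let $v\in\ell^2$. There is a continuous random field $N$ on $\R_+\times[0,1]$ such that the law of $X_t=S_tv+N(t,\cdot)$ solves the martingale problem for $\sL$ started at $v$.
\end{proposition}

\begin{proof}
Let $X^n$ be the plain scheme. Let $g^{t,x}_s\in\ell^2$ have $k$th coordinate $1_{(s<t)}e^{-\lam_k(t-s)}e_k(x)$, and put
\begin{equation}\label{N}
N^n(t,x)=\int_0^t\ip{\sigma(X^n_{[s]})g^{t,x}_s,dW_s}=\sum_k(X^{n,k}_t-e^{-\lam_kt}v_k)\,e_k(x).
\end{equation}
By \eqref{iso} and \eqref{lam}, the series converges in $L^2(\P)$, uniformly in $x$; indeed the second moment of its tail is at most $2\Lambda^2\sum_{k>m}(t\wedge(2\lam_k)^{-1})$.

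Let $t'\le t\le T$. Constants may now depend on $T$. We have $\int_0^Te^{-2\lam_ks}ds\le ck^{-2}$ and $|e_k(x)-e_k(x')|\le c\,(1\wedge k|x-x'|)$. Using $(1-e^{-y})^2\le1\wedge y$, we also have
$$\int_{t'}^te^{-2\lam_k(t-s)}ds+(1-e^{-\lam_k(t-t')})^2\int_0^{t'}e^{-2\lam_k(t'-s)}ds\le c\,\bigl((t-t')\wedge k^{-2}\bigr).$$
So with $r=|t-t'|+|x-x'|^2$,
$$\int_0^T\norm{g^{t,x}_s-g^{t',x'}_s}^2\,ds\le c\sum_k(r\wedge k^{-2})\le c\,r^{1/2}.$$
Since $\norm\sigma\le\Lambda$, the Burkholder--Davis--Gundy inequality yields
$$\E|N^n(t,x)-N^n(t',x')|^{12}\le c\,r^3\le c\,(|t-t'|+|x-x'|)^3,$$
uniformly in $n$. The exponent $3$ exceeds the number of parameters, and $N^n(0,\cdot)=0$. By Kolmogorov's criterion \cite[Theorem 3.23 and Corollary 16.9]{K}, the $N^n$ have continuous versions, whose laws are tight in $C(\R_+\times[0,1])$. By \eqref{N}, $X^n_t=S_tv+N^n(t,\cdot)$ a.s.\ for each $t$. Both sides have continuous coordinates, so this holds for all $t$ at once.

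Pass to a subsequence and use Skorokhod's representation, so that $N^n\to N$ locally uniformly, a.s. Then $X^n_t\to X_t:=S_tv+N(t,\cdot)$ in $\ell^2$, locally uniformly in $t$. For $f\in\sT^2$, It\^o's formula shows that
\begin{multline*}
M^{f,n}_t=f(X^n_t)-f(v)\\
-\int_0^t\Big(\sum_{i,j}a_{ij}(X^n_{[s]})D_{ij}f(X^n_s)-\sum_i\lam_iX^{n,i}_sD_if(X^n_s)\Big)ds
\end{multline*}
is a martingale for the filtration of $X^n$, with $\E(M^{f,n}_t)^2\le ct$ uniformly in $n$. The sums are finite and the $a_{ij}$ are bounded and continuous. Hence $M^{f,n}_t\to M^f_t$ a.s.\ and in $L^1$. It follows that $\E[(M^f_t-M^f_s)G(X)]=0$ whenever $s\le t$ and $G$ is a bounded continuous function of the path up to time $s$. Thus $M^f$ is a martingale. Being continuous, it remains one for the right continuous filtration.
\end{proof}

\end{document}
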